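\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\Vh}{V_{\rm hom}}
\newcommand{\Fh}{F_{\rm hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{\bf Homogenization of vectorial integrals with convex growth:\\ the critical exponent is $d-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much coercivity is needed to homogenize a periodic functional of vector-valued maps whose density has convex, but otherwise arbitrary, growth. If the density is $p$-coercive with $p>d-1$, the cell formula holds, without convexity and with a merely measurable macroscopic dependence. If $1<p\le d-1$, there is a continuous convex periodic density none of whose $\Gamma$-limits is an integral functional. Under $q$-growth from above, the dividing line is $1/p-1/q=1/(d-1)$. The positive result is obtained by decoupling the slow and fast variables, after proving an equi-integrability theorem that needs no doubling or isotropy.\\

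\noindent{\bf Keywords:} homogenization, $\Gamma$-convergence, convex growth, equi-integrability, quasiconvexity, nonlocal limits.\\

\noindent{\bf MSC 2020:} 35B27, 49J45, 74Q05.
\end{abstract}

\section{Introduction and main results}

In this work we ask under which growth conditions a periodic integral functional on vector-valued maps has a homogenized limit given by the usual cell formula.

Let $d\ge2$, $m\ge1$, and let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. Write $\M:=\R^{m\times d}$ and $Y:=(0,1)^d$. Periodic will mean $\Z^d$-periodic, and $|E|$ is the Lebesgue measure of $E$. For $1<p<\infty$ and $\e>0$, define $F_\e$ on $L^1(\Omega;\R^m)$ by
\begin{equation}\label{Fe}
F_\e(u):=\int_\Omega W\Big(x,\frac x\e,Du\Big)\,dx\quad\text{if }u\in W^{1,p}(\Omega;\R^m),
\end{equation}
and $F_\e(u):=+\infty$ otherwise. All $\Gamma$-limits are taken in $L^1$ (see Dal Maso \cite{DM}). The expected limit density is
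\begin{equation}\label{whom}
\Wh(x,\xi):=\inf_{k\in\mathbb N}\ \inf_{\varphi\in W^{1,p}_0(kY;\R^m)}\frac1{k^d}\int_{kY}W(x,y,\xi+D\varphi(y))\,dy .
\end{equation}

For densities $W(y,\xi)$ comparable to $|\xi|^p$, the convergence is due to Marcellini \cite{Mar} in the convex case, and to Braides \cite{Br} and M\"uller \cite{Mu} in general. Much less is known if the upper bound is dropped. In the scalar case one can truncate (see Carbone and De Arcangelis \cite{CDA}). For $m\ge2$ one cannot, and the general results require strong coercivity. M\"uller \cite{Mu} treated convex densities with $p>d$. Anza Hafsa and Mandallena \cite{AHM}, and Duerinckx and Gloria \cite{DG} for random media, treated nonconvex densities comparable to a convex one. They also need $p>d$, together with a radial upper semicontinuity condition. Ruf and Sch\"affner \cite{RS} lowered the exponent to $p>d-1$ for convex densities. Smaller exponents have been reached under additional structure: compatibility with componentwise truncation in \cite{RS}, and isotropic Orlicz growth in the recent work of Aruta, Prinari and Solombrino \cite{APS}.

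To our knowledge two questions have remained open. Is a restriction on $p$ needed at all, even for convex densities? And what is the right restriction without convexity? We answer both.

Our starting point is the decoupling procedure of Babadjian and Ba\'{\i}a \cite{BB}, devised for thin films whose energy is only measurable in the slow variable. They first pass to a sequence with equi-integrable energy. They can then discard the set where the gradient is large, as well as the complement of a Scorza--Dragoni set, and freeze the slow variable on what is left. We use this procedure twice. The first use is to freeze $x$; it also makes radial upper semicontinuity unnecessary. It needs a substitute for the equi-integrability theorems of Fonseca, M\"uller and Pedregal \cite{FMP} and Bocea and Fonseca \cite{BF}, whose proofs by Lipschitz truncation do not respect a general convex bound. The second use is in the proof of this substitute (Proposition \ref{equi}). Concentrations are removed cube by cube, and on cubes much smaller than the period it is $y$ that plays the role of the slow variable.

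Fix $q\in[p,\infty]$ and $\beta\ge1$. If $q<\infty$, let $\Phi(s):=\beta(1+s^q)$. If $q=\infty$, let $\Phi:[0,\infty)\to[0,\infty)$ be \emph{any} nondecreasing function. We assume that:
\begin{itemize}
\item[$(H_1)$] $V:\R^d\times\M\to\R$ is Borel, periodic in $y$, convex in $\xi$, and $|\xi|^p\le V(y,\xi)\le\Phi(|\xi|)$;
\item[$(H_2)$] $W:\Omega\times\R^d\times\M\to\R$ is Borel, periodic in $y$ and continuous in $\xi$;
\item[$(H_3)$] $\frac1\beta V(y,\xi)-\beta\le W(x,y,\xi)\le\beta(1+V(y,\xi))$ for all $(x,y,\xi)$;
\item[$(H_4)$] there are compact sets $K_i\subset\Omega$ with $|\Omega\setminus K_i|\to0$ such that, for all $i$ and $\lambda$,
$$\omega_{i,\lambda}(s):=\sup\big\{|W(x,y,\xi)-W(x',y,\xi)|:\ x,x'\in K_i,\ |x-x'|\le s,\ y\in\R^d,\ |\xi|\le\lambda\big\}$$
tends to $0$ as $s\to0$.
\end{itemize}

\begin{rmk}{\rm
Hypothesis $(H_4)$ is void if $W$ does not depend on $x$. By the Scorza--Dragoni theorem \cite[Chapter VIII]{ET}, it also holds if $W$ is measurable in $x$ and continuous in $(y,\xi)$, which is the regularity assumed in \cite{BB}.}
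\end{rmk}

\begin{thm}\label{main}
Assume $(H_1)$--$(H_4)$ and
\begin{equation}\label{gap}
\frac1p-\frac1q<\frac1{d-1},
\end{equation}
which for $q=\infty$ means $p>d-1$. Then $F_\e$ $\Gamma$-converges, as $\e\to0$, to
$$\Fh(u):=\begin{cases}\displaystyle\int_\Omega\Wh(x,Du)\,dx&\text{if }u\in W^{1,p}(\Omega;\R^m),\\+\infty&\text{otherwise.}\end{cases}$$
\end{thm}

The exponents cannot be improved, and what fails beyond them is the locality of the limit.

\begin{thm}\label{counter}
Let $m\ge2$ and $\Omega=(0,1)^{d-1}\times(-1,1)$. Suppose that
$$q<\infty\ \text{ and }\ \frac1p-\frac1q>\frac1{d-1},\qquad\text{or}\qquad q=\infty\ \text{ and }\ p\le d-1 .$$
Then there is a continuous $V$, satisfying $(H_1)$ for suitable $\beta$ and $\Phi$, with the following property. If $W=V$, then every $\Gamma$-limit $F$ of a sequence $F_{\e_n}$, $\e_n\to0$, satisfies
\begin{equation}\label{nonloc}
F(x_d\,{\bf e}_1)+F(-x_d\,{\bf e}_1)<F(|x_d|\,{\bf e}_1)+F(-|x_d|\,{\bf e}_1)<+\infty ,
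\end{equation}
where ${\bf e}_1=(1,0,\dots,0)\in\R^m$. In particular $F$ is not of the form $\int_\Omega g(x,u,Du)\,dx$, even on piecewise affine maps.
\end{thm}

Thus, for $m\ge2$ and with no restriction on $\Phi$, homogenization holds for all densities satisfying $(H_1)$--$(H_4)$ if and only if $p>d-1$. For $d=m=3$ it can fail for a convex density bounded below by $|\xi|^2$. Nonlocal limits are known for fibered media whose contrast diverges with $\e$ (see Bellieud and Bouchitt\'e \cite{BeBo}). Here the density is fixed. Its corrector is singular along a family of lines, and the strength of the singularity cannot vary along any of them. The corrector is a vectorial, unbounded relative of the singular maps in Zhikov's examples of the Lavrentiev phenomenon \cite{Zh}.

When $W$ does not depend on $y$, Theorem \ref{main} extends the theorem of Acerbi and Fusco \cite{AF} to convex growth.

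\begin{coro}\label{relax}
Assume \eqref{gap}. Let $V=V(\xi)$ satisfy $(H_1)$ and let $W=W(x,\xi)$ be a Carath\'eodory function satisfying $(H_3)$. Then the $L^1$-lower semicontinuous envelope of $\int_\Omega W(x,Du)\,dx$ on $W^{1,p}(\Omega;\R^m)$ is $\int_\Omega QW(x,Du)\,dx$, where
$$QW(x,\xi):=\inf_{\varphi\in C_c^\infty(Y;\R^m)}\int_YW(x,\xi+D\varphi)\,dy .$$
\end{coro}

Let us state the limits of these results. Unlike \cite{DG,RS}, we do not treat random media or densities taking the value $+\infty$. When $q<\infty$ and equality holds in \eqref{gap}, we prove convergence only for $W=V$ (Remark \ref{endpoint}). The density of Theorem \ref{counter} depends on $y$, so we do not claim that Corollary \ref{relax} is sharp.

The paper is organized as follows. Section 2 contains the properties of $\Wh$ and the decoupling lemma. Theorem \ref{main} and its corollary are proved in Section 3, and Theorem \ref{counter} in Section 4. The cut-off functions used throughout are constructed in the Appendix. They vary only across well chosen hypersurfaces, an idea we take from Briane and Casado-D\'{\i}az \cite{BCD}, Bella and Sch\"affner \cite{BS}, Ruf and Sch\"affner \cite{RS}, and Koch, Ruf and Sch\"affner \cite{KRS}.

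\section{Preliminary results}

In Sections 2 and 3 we assume $(H_1)$--$(H_4)$ and \eqref{gap}. Adding a constant to $W$ and enlarging $\beta$, we may suppose that
$$0\le V/\beta\le W\le\beta(1+V).$$
We write $\ell_\xi(x):=\xi x$, and $\Vh(\xi)$ for the quantity \eqref{whom} with $V$ in place of $W$.

Two elementary facts will replace the doubling property. If $\theta_i\ge0$, $\sum_i\theta_i=1$ and $0<t<1$, convexity gives
\begin{equation}\label{cvx}
V\Big(y,t\sum_i\theta_i\xi_i+\zeta\Big)\le\sum_i\theta_iV(y,\xi_i)+\Phi\Big(\frac{|\zeta|}{1-t}\Big).
\end{equation}
If $h_n\to0$ in $L^q$ and $c\ge0$, then for large $n$
\begin{equation}\label{rest}
\Phi(c+|h_n|)\le\Phi(c+1)+\rho_n,\qquad\text{with }\rho_n\to0\text{ in }L^1.
\end{equation}
Indeed, take $\rho_n=\beta(c+1)^q|h_n|^q$ if $q<\infty$, and $\rho_n=0$ if $q=\infty$.

\begin{lemma}\label{props}
The function $\Vh$ is convex, and
$$|\xi|^p\le\Vh(\xi)\le\Phi(|\xi|),\qquad \Vh/\beta\le\Wh\le\beta(1+\Vh).$$
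Moreover $\Wh$ is upper semicontinuous on $K_i\times\M$ for every $i$. In particular $\Fh$ is well defined.
\end{lemma}

\begin{proof}
The bounds follow from Jensen's inequality, the choice $\varphi=0$, and $(H_3)$. Test functions on $kY$ and $k'Y$ can both be repeated periodically on $kk'Y$, and this gives the convexity of $\Vh$.

Let $(x_n,\xi_n)\to(x,\xi)$ in $K_i\times\M$, and let $\varphi$ be a test function of finite energy for $\Wh(x,\xi)$. Put $t_n:=1-|\xi_n-\xi|-1/n$. Then $\xi_n+t_nD\varphi=t_n(\xi+D\varphi)+\zeta_n$ with $|\zeta_n|\le(1-t_n)(1+|\xi|)$. By \eqref{cvx},
$$W(x_n,y,\xi_n+t_nD\varphi)\le\beta\big(1+V(y,\xi+D\varphi)+\Phi(1+|\xi|)\big).$$
By $(H_2)$ and $(H_4)$ the left-hand side converges a.e. to $W(x,y,\xi+D\varphi)$. Dominated convergence and the arbitrariness of $\varphi$ give $\limsup_n\Wh(x_n,\xi_n)\le\Wh(x,\xi)$.
\end{proof}

The next lemma is the form in which we use the decoupling of \cite{BB}.

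\begin{lemma}\label{dec}
Let $U\subset\R^d$ be bounded and open, $\e_n\to0$ and $x_0\in K_i$. Let $X_n:U\to\Omega$ be measurable, with $X_n\to x_0$ uniformly and $|\{X_n\notin K_i\}|\to0$. Let $Z_n$, $Z_n'$ be bounded in $L^1(U;\M)$, with $Z_n-Z_n'\to0$ in measure. If $V(x/\e_n,Z_n')$ is equi-integrable, then
$$\int_UW\Big(x_0,\frac x{\e_n},Z_n'\Big)dx\le\int_UW\Big(X_n,\frac x{\e_n},Z_n\Big)dx+o(1).$$
\end{lemma}

\begin{proof}
Let $D_n$ be the left integrand minus the right one, and fix $\eta>0$. Choose $\lambda$ such that $|\{|Z_n|+|Z_n'|>\lambda\}|<\eta$ for all $n$. By the Scorza--Dragoni theorem there is a closed periodic set $C$, with $|Y\setminus C|<\eta$, such that $W(x_0,\cdot,\cdot)$ is uniformly continuous on $C\times\{|\xi|\le\lambda\}$. Call $\omega$ its modulus of continuity there. The measure of $\{x\in U:x/\e_n\notin C\}$ tends to $|U|\,|Y\setminus C|$. Hence, outside a set of measure at most $(1+|U|)\eta+o(1)$,
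$$|D_n|\le\omega_{i,\lambda}(\|X_n-x_0\|_\infty)+\omega(|Z_n-Z_n'|).$$
Thus $D_n\to0$ in measure. Since $D_n^+\le\beta(1+V(x/\e_n,Z_n'))$, it follows that $D_n^+\to0$ in $L^1(U)$.
\end{proof}

We can now bound from below the energy of sequences that do not concentrate.

\begin{lemma}\label{bdry}
Let $k_n\to\infty$ be integers and let $v_n\wto\ell_\xi$ in $W^{1,p}(Y;\R^m)$. Suppose that $V(k_nx,Dv_n)$ is equi-integrable on compact subsets of $Y$. Then, for all $x_0\in\bigcup_iK_i$,
$$\Wh(x_0,\xi)\le\sup_{Y'\Subset Y}\ \liminf_{n}\int_{Y'}W(x_0,k_nx,Dv_n)\,dx .$$
\end{lemma}

\begin{proof}
Fix concentric cubes $Y'\Subset Y''\Subset Y$. Lemma \ref{cut} gives Lipschitz functions $0\le\theta_n\le1$, equal to $1$ on $Y'$ and supported in $Y''$, such that $h_n:=(v_n-\ell_\xi)\otimes\nabla\theta_n\to0$ in $L^q$. Let $t_n\uparrow1$ so slowly that $h_n/(1-t_n)\to0$ in $L^q$, and set $\varphi_n:=t_n\theta_n(v_n-\ell_\xi)$. Then
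$$\xi+D\varphi_n=t_n\big(\theta_nDv_n+(1-\theta_n)\xi\big)+(1-t_n)\xi+t_nh_n ,$$
so that \eqref{cvx} and \eqref{rest} yield
$$V(k_nx,\xi+D\varphi_n)\le\chi_{Y''}V(k_nx,Dv_n)+2\Phi(|\xi|+1)+\rho_n .$$
The right-hand side is equi-integrable, and $\xi+D\varphi_n-Dv_n\to0$ in measure on $Y'$. We test \eqref{whom} with $k_n\varphi_n(\cdot/k_n)$, and apply Lemma \ref{dec} on $Y'$ with $X_n\equiv x_0$. This gives
$$\Wh(x_0,\xi)\le\liminf_n\int_{Y'}W(x_0,k_nx,Dv_n)\,dx+\beta\limsup_n\int_{Y''\setminus Y'}V(k_nx,Dv_n)\,dx+c\,|Y\setminus Y'|,$$
with $c$ independent of the cubes. Let first $Y''\downarrow Y'$, and then $Y'\uparrow Y$.
\end{proof}

Taking $W=V$ and $v_n=\ell_\xi+\varphi(n\,\cdot)/n$, we obtain
\begin{equation}\label{per}
\Vh(\xi)\le\int_YV(y,\xi+D\varphi)\,dy\qquad\text{for every periodic }\varphi\in W^{1,p}_{\rm loc}(\R^d;\R^m).
\end{equation}

\section{Proof of Theorem \ref{main}}

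Fix a sequence $\e_n\to0$, and let $F'$ and $F''$ be the lower and upper $\Gamma$-limits of $F_{\e_n}$. We prove that $F''\le\Fh$ in Lemma \ref{upper} and that $F'\ge\Fh$ in Lemma \ref{lower}. The upper bound comes first because it is used, for $W=V$, in the removal of concentrations.

\begin{lemma}\label{upper}
$F''\le\Fh$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $u$ be continuous and piecewise affine, and fix $\eta>0$. Almost every $x_0\in\Omega$ has the following properties: $u$ is affine near $x_0$, with gradient $\xi$ say; $x_0$ belongs to some $K_i$ and is a density point of it; and $x_0$ is a Lebesgue point of $\Wh(\cdot,\xi)$. Choose $k$ and $\varphi$ that are optimal in \eqref{whom} at $(x_0,\xi)$ up to $\eta$. Extend $\varphi$ with period $k$, and put $g:=\beta(1+V(\cdot,\xi+D\varphi))$.

Let $Q$ be a small cube centered at $x_0$. Define $u_n:=u+\e_n\varphi(\cdot/\e_n)$ on the cells $k\e_n(z+Y)\subset Q$, $z\in\Z^d$, and $u_n:=u$ on the rest of $Q$. For $x\in Q$ and $\lambda>0$,
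\begin{align*}
W(x,y,\xi+D\varphi(y))\le{}& W(x_0,y,\xi+D\varphi(y))+\omega_{i,\lambda}({\rm diam}\,Q)\\
&+g(y)\big(\chi_{Q\setminus K_i}(x)+\chi_{\{|\xi+D\varphi|>\lambda\}}(y)\big).
\end{align*}
Put $y=x/\e_n$ and use the Riemann--Lebesgue lemma. Taking first $\lambda$ large, we find that for all sufficiently small $Q$
$$\limsup_n\int_QW\Big(x,\frac x{\e_n},Du_n\Big)dx\le\int_Q\big(\Wh(x,\xi)+3\eta\big)\,dx .$$
By Vitali's theorem, finitely many disjoint cubes of this kind cover $\Omega$ up to measure $\eta$. Outside them we put $u_n:=u$, and there the energy density is bounded. Since $u_n\to u$ in $L^1$ and $\eta$ is arbitrary, $F''(u)\le\Fh(u)$.

\medskip
{\it Step 2.} Suppose that $u_j\to u$ in $L^1$, that $Du_j\to Du$ in measure, and that $\Vh(Du_j)$ is equi-integrable. Then $\limsup_j\Fh(u_j)\le\Fh(u)$, by Lemma \ref{props} and Fatou's lemma. As $F''$ is lower semicontinuous, the inequality $F''\le\Fh$ passes from $u_j$ to $u$. In particular it holds for Lipschitz maps, which are such limits of piecewise affine maps with bounded gradients.

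It remains to approximate in this way, by Lipschitz maps, any $u\in W^{1,p}(\Omega;\R^m)$ with $\Vh(Du)\in L^1(\Omega)$. Since $\Omega$ is Lipschitz, there are open sets $U_1,\dots,U_I$ covering $\overline\Omega$, vectors $a_i$, and $s>0$, such that $B(x+a_i/j,s/j)\subset\Omega$ for $x\in\Omega\cap U_i$ and $j$ large. Extend $u$ to $W^{1,p}(\R^d;\R^m)$. Let $u_j^i$ be its mollification at scale $s/j$, evaluated at $x+a_i/j$. Then $u_j^i\to u$ in $W^{1,p}$, and by Jensen's inequality $\Vh(Du_j^i)$ is equi-integrable on $\Omega\cap U_i$.

Let $(\theta^i)$ be a smooth partition of unity near $\overline\Omega$, subordinate to $(U_i)$. Apply Lemma \ref{cut} to the vector $(u_j^i-u)_i$. We get Lipschitz partitions of unity $\theta_j^i=\theta^i\circ T_j$ on $\Omega$, still subordinate to $(U_i)$, with
$$h_j:=\sum_iu_j^i\otimes\nabla\theta_j^i=\sum_i(u_j^i-u)\otimes\nabla\theta_j^i\to0\quad\text{in }L^q(\Omega).$$
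Let $t_j\uparrow1$ with $h_j/(1-t_j)\to0$ in $L^q$, and set $u_j:=t_j\sum_i\theta_j^iu_j^i$. These maps are Lipschitz and converge to $u$ in $W^{1,p}$. Inequality \eqref{cvx} holds for $\Vh$ as well, and together with \eqref{rest} it shows that $\Vh(Du_j)$ is equi-integrable.
\end{proof}

We turn to the removal of concentrations. Given $\delta>0$, the Scorza--Dragoni theorem provides a closed periodic set $C$, with $|Y\setminus C|<\delta/2$, such that $V$ is continuous on $C\times\M$. By the theorems of Lebesgue and Egorov, there is a periodic set $C_\delta\subset C$ with
\begin{equation}\label{Cdelta}
|Y\setminus C_\delta|<\delta,\qquad\lim_{r\to0}\ \sup_{y\in C_\delta}r^{-d}|B(y,r)\setminus C|=0 .
\end{equation}
Cubes have sides parallel to the axes, and $sQ$ is the cube concentric with $Q$ and $s$ times as large. The following lemma says that energy carried by a very small part of a cube can be dispensed with.

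\begin{lemma}\label{cube}
For all $\Lambda,\delta>0$ and $t\in(0,1)$ there is $\gamma>0$ with the following property. Let $Q$ be a cube that meets $C_\delta$. Let $u\in W^{1,p}(2Q;\R^m)$ and a measurable set $A\subset2Q$ satisfy
$$\int_{2Q}V(y,Du)\,dy\le\Lambda|2Q|,\qquad|A|\le\gamma|Q| .$$
Then there is $v\in tu+W_0^{1,p}(2Q;\R^m)$ such that
\begin{equation}\label{onecube}
\int_{2Q}V(y,Dv)\,dy\le\int_{2Q\setminus Q}V(y,Du)\,dy+\int_{2Q\setminus A}V(y,Du)\,dy+(\Phi(1)+1)|2Q| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the statement fails for $\gamma=1/j$ on a cube $y_j+r_jQ_0$, where $Q_0:=(-\frac12,\frac12)^d$. By periodicity we may take $y_j\in\overline Y$. After rescaling we have densities $V_j(x,\xi):=V(y_j+r_jx,\xi)$, maps $u_j$ on $2Q_0$ with bounded energy and mean zero, and sets $A_j$ with $|A_j|\to0$. Along a subsequence,
$$u_j\wto u\text{ in }W^{1,p},\qquad y_j\to\bar y,\qquad r_j\to r\in[0,\infty],\qquad\int_{2Q_0\setminus A_j}V_j(x,Du_j)\,dx\to E.$$
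We claim that, along a further subsequence, there are $z_j\wto u$ in $W^{1,p}(\frac32Q_0;\R^m)$ with
\begin{equation}\label{claim}
\limsup_j\int_{\frac32Q_0}V_j(x,Dz_j)\,dx\le E .
\end{equation}
Granting this, Lemma \ref{cut} gives $0\le\theta_j\le1$, equal to $1$ on $Q_0$ and supported in $\frac32Q_0$, with $(z_j-u_j)\otimes\nabla\theta_j\to0$ in $L^q$. Put $v_j:=t(\theta_jz_j+(1-\theta_j)u_j)$. By \eqref{cvx} and \eqref{rest},
$$V_j(x,Dv_j)\le\theta_jV_j(x,Dz_j)+(1-\theta_j)V_j(x,Du_j)+\Phi(1)+\rho_j .$$
Integrating, we obtain \eqref{onecube} for large $j$, a contradiction.

To prove the claim we use the following observation. Since $p>1$, replacing $Du_j$ by $0$ on sets of vanishing measure changes it by $o(1)$ in $L^1$. The new energy on those sets is $o(1)$, because $V(\cdot,0)\le\Phi(0)$.

\medskip
{\it Case 1: $r=0$.} Here we freeze $y$. We have $\bar y\in C$; put $G:=V(\bar y,\cdot)$. By \eqref{Cdelta} the sets $N_j:=\{x\in2Q_0:y_j+r_jx\notin C\}$ satisfy $|N_j|\to0$. By the continuity of $V$ on $C\times\M$, there are $\lambda_j\to\infty$ such that
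\begin{equation}\label{freezey}
\sup\big\{|V_j(x,\xi)-G(\xi)|:\ x\in2Q_0\setminus N_j,\ |\xi|\le\lambda_j\big\}\to0 .
\end{equation}
Replace $Du_j$ by $0$ on $A_j\cup N_j\cup\{|Du_j|>\lambda_j\}$. The weak limit is unchanged, so \eqref{freezey} and the convexity of $G$ give $\int_{2Q_0}G(Du)\,dx\le E$. If $z$ is a fixed mollification of $u$ at a small scale, then $Dz$ is bounded. By \eqref{freezey} and Jensen's inequality,
$$\lim_j\int_{\frac32Q_0}V_j(x,Dz)\,dx=\int_{\frac32Q_0}G(Dz)\,dx\le E .$$
A diagonal argument gives \eqref{claim}.

\medskip
In the other two cases there are maps $S_j(x)=s_jx+a_j$, with $s_j\to1$ and $a_j\to0$, such that $V_j(S_jx,\xi)$ equals $V(\bar y+rx,\xi)$ if $r<\infty$, and $V(r_jx,\xi)$ if $r=\infty$. The maps $\hat u_j:=s_j^{-1}u_j\circ S_j$ converge weakly to $u$ in $W^{1,p}$ on every smaller concentric cube. Let $Z_j$ be $D\hat u_j$, replaced by $0$ on $S_j^{-1}(A_j)$. It suffices to find $\hat z_j\wto u$ on $U:=\frac74Q_0$ satisfying the analogue of \eqref{claim} on $U$ for the transformed density, and to set $z_j:=s_j\hat z_j\circ S_j^{-1}$.

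\medskip
{\it Case 2: $0<r<\infty$.} Since $Z_j\wto Du$, convexity gives $\int_UV(\bar y+rx,Du)\,dx\le E$. Take $\hat z_j:=u$.

\medskip
{\it Case 3: $r=\infty$.} Consider the unfolded fields $\mathcal T_jZ(x,y):=Z((\lfloor r_jx\rfloor+y)/r_j)$ on $U\times Y$. By the two-scale compactness theorem for gradients \cite{Al,CDG}, a subsequence of $\mathcal T_jD\hat u_j$ converges weakly in $L^p(U\times Y)$ to $Du(x)+D_yu_1(x,y)$, where $u_1(x,\cdot)\in W^{1,p}_{\rm loc}$ is periodic. The fields $\mathcal T_jZ_j$ have the same weak limit. By \eqref{per} and convexity,
\begin{align*}
\int_U\Vh(Du)\,dx&\le\int_{U\times Y}V(y,Du+D_yu_1)\,dx\,dy\\
&\le\liminf_j\int_{U\times Y}V(y,\mathcal T_jZ_j)\,dx\,dy\le E .
\end{align*}
Lemma \ref{upper}, applied on $U$ with $W=V$ and $\e_j=1/r_j$, provides $\hat z_j$.
\end{proof}

We now apply Lemma \ref{cube} on a Vitali family of cubes. Gaining a fixed fraction of an excess by local replacements is the scheme of M\"uller's truncation theorem \cite{Mu2}. We avoid iterating it by starting from an optimal sequence.

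\begin{proposition}\label{equi}
Let $\e_n\to0$ and $w_n\wto w$ in $W^{1,p}(Y;\R^m)$, with $\sup_n\int_YV(x/\e_n,Dw_n)\,dx<\infty$. Then, along a subsequence, there are $v_n\wto w$ in $W^{1,p}(Y;\R^m)$ such that $Dv_n-Dw_n\to0$ in measure and $V(x/\e_n,Dv_n)$ is equi-integrable on compact subsets of $Y$.
\end{proposition}

\begin{proof}
Consider the distance $\Delta(v,v'):=\int_Y\min\{1,|v-v'|+|Dv-Dv'|\}\,dx$, and the finite number
$$M:=\sup_{\eta>0}\ \liminf_n\ \inf\Big\{\int_YV\Big(\frac x{\e_n},Dv\Big)dx:\ v\in W^{1,p}(Y;\R^m),\ \Delta(v,w_n)\le\eta\Big\}.$$
Along a subsequence there are $v_n$ such that $\Delta(v_n,w_n)\to0$ and
$$\limsup_n\int_Yg_n\,dx\le M,\qquad\text{where }g_n:=V(x/\e_n,Dv_n).$$
By coercivity and Poincar\'e's inequality, $v_n\wto w$ in $W^{1,p}$. Every bounded sequence in $L^1$ has a subsequence that is equi-integrable off sets of vanishing measure (see \cite[Chapter 2]{FL}). So we may assume that $g_n\chi_{Y\setminus A_n}$ is equi-integrable, with $|A_n|\to0$.

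Suppose that $g_n$ is not equi-integrable on some compact set $Y'\subset Y$. Then, along a subsequence, $\int_{A_n\cap Y'}g_n\,dx\ge3\cdot10^dc$ for some $c>0$. Hence, for every $\Lambda$ and all large $n$,
\begin{equation}\label{conc}
\int_{Y'\cap\{g_n>\Lambda\}}g_n\,dx\ge2\cdot10^dc .
\end{equation}

Fix $\Lambda$ large and $t\in(0,1)$. Let $\delta:=c/(4\Lambda)$, and let $\gamma$ be given by Lemma \ref{cube}. Extend $g_n$ by zero. For each Lebesgue point $x\in Y'$ of $g_n$ with $g_n(x)>\Lambda$, let $Q_x$ be the largest cube centered at $x$ on which $g_n$ has mean $\Lambda$. On larger concentric cubes the mean is smaller. Since $\Lambda|Q_x|\le M+1$, we have $2Q_x\subset Y$ if $\Lambda$ is large enough.

By Vitali's covering lemma there is a countable subfamily $(Q_i)$ such that the cubes $2Q_i$ are disjoint and the cubes $10Q_i$ cover all these points. By \eqref{conc},
$$2c\le\Lambda\sum_i|Q_i|=\sum_i\int_{Q_i}g_n\,dx\le M+1 .$$
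Discard the cubes for which $\{x/\e_n:x\in Q_i\}$ does not meet $C_\delta$, and those for which $|A_n\cap2Q_i|>\gamma|Q_i|$. For large $n$ their total volume is at most $2\delta+|A_n|/\gamma<c/\Lambda$. Among the others we can therefore keep finitely many with $\sum_i\int_{Q_i}g_n\,dx\ge c$. The union $B_n$ of their doubles satisfies $|B_n|\le2^d(M+1)/\Lambda$.

Let $\tilde v_n:=tv_n$ outside $B_n$. On each retained cube $2Q_i$, let $\tilde v_n$ be the map given by Lemma \ref{cube}, rescaled by $\e_n$. Since $V(y,t\xi)\le V(y,\xi)+(1-t)\Phi(0)$, we obtain
\begin{gather*}
\int_YV\Big(\frac x{\e_n},D\tilde v_n\Big)dx\le\int_Yg_n\,dx-c+\int_{B_n\setminus A_n}g_n\,dx+(\Phi(1)+1)|B_n|+(1-t)\Phi(0),\\
\Delta(\tilde v_n,v_n)\le|B_n|+(1-t)\int_Y(|v_n|+|Dv_n|)\,dx .
\end{gather*}
Recall that $g_n\chi_{Y\setminus A_n}$ is equi-integrable. Given $\eta>0$, we can thus choose $\Lambda$ and $t$ so that, for all large $n$ of our subsequence, $\Delta(\tilde v_n,w_n)\le\eta$ and the energy of $\tilde v_n$ is at most $M-c/2$. As $c$ does not depend on $\eta$, this contradicts the definition of $M$.
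\end{proof}

\begin{lemma}\label{lower}
$F'\ge\Fh$.
\end{lemma}

\begin{proof}
We use the blow-up method of Fonseca and M\"uller \cite{FM}. Let $u_n\to u$ in $L^1$ with $\liminf_nF_{\e_n}(u_n)<\infty$. Then $u\in W^{1,p}(\Omega;\R^m)$. Passing to a subsequence, we may suppose that the lower limit is a limit, and that the measures $\mu_n:=W(x,x/\e_n,Du_n)\,dx$ converge weakly$^*$ in $\Omega$ to some $\mu$. It suffices to prove that $\frac{d\mu}{dx}\ge\Wh(\cdot,Du)$ a.e.

Let $x_0$ belong to some $K_i$ and be a density point of it. Assume also that $\frac{d\mu}{dx}(x_0)$, computed along centered cubes, exists and is finite, and that $u$ is $L^1$-differentiable at $x_0$ with differential $\xi=Du(x_0)$. Almost every point qualifies. Let $Q_j$ be the closed cube of center $x_0$ and side $1/j$. Choose $n_j\to\infty$ so fast that
$$j\e_{n_j}\to0,\qquad\mu_{n_j}(Q_j)\le\mu(Q_j)+j^{-d-1},\qquad\|u_{n_j}-u\|_{L^1}\le j^{-d-2}.$$
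The cube $Q_j$ contains a cube $x_j+s_jY$ with $x_j\in\e_{n_j}\Z^d$, $k_j:=s_j/\e_{n_j}\in\mathbb N$ and $js_j\to1$. Set
$$X_j(x):=x_j+s_jx,\qquad w_j:=\frac{u_{n_j}\circ X_j-u(x_0)-\xi(x_j-x_0)}{s_j}.$$
Then $w_j\to\ell_\xi$ in $L^1(Y)$, $|\{x\in Y:X_j(x)\notin K_i\}|\to0$, and
$$\limsup_j\int_YW(X_j,k_jx,Dw_j)\,dx\le\frac{d\mu}{dx}(x_0).$$
By $(H_3)$, Proposition \ref{equi} applies to $w_j$ and yields, along a subsequence, maps $v_j\wto\ell_\xi$. On every $Y'\Subset Y$, Lemma \ref{dec} allows us to freeze the slow variable:
$$\liminf_j\int_{Y'}W(x_0,k_jx,Dv_j)\,dx\le\liminf_j\int_{Y'}W(X_j,k_jx,Dw_j)\,dx\le\frac{d\mu}{dx}(x_0).$$
Lemma \ref{bdry} now gives $\Wh(x_0,\xi)\le\frac{d\mu}{dx}(x_0)$.
\end{proof}

Since the sequence $\e_n$ was arbitrary, Lemmas \ref{upper} and \ref{lower} prove Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{relax}]
After modifying $W$ for $x$ in a null set, $(H_2)$ and $(H_4)$ hold. The functional $F_\e$ does not depend on $\e$, so its $\Gamma$-limit is its lower semicontinuous envelope. By scaling we can take $k=1$ in \eqref{whom}. Given $\varphi\in W_0^{1,p}(Y;\R^m)$ of finite energy, extend it by zero, shrink its graph slightly towards the center of $Y$, and mollify. This produces $\varphi_j\in C_c^\infty(Y;\R^m)$ converging to $\varphi$ in $W^{1,p}$. By Jensen's inequality $V(\xi+D\varphi_j)$ is equi-integrable, so the energies converge. Hence $\Wh=QW$.
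\end{proof}

\begin{rmk}\label{endpoint}{\rm
For $W=V$, Theorem \ref{main} remains true when $q<\infty$ and equality holds in \eqref{gap}. The lower bound is then the two-scale inequality in Case 3 of Lemma \ref{cube}, with $A_j=\emptyset$ and any $U\Subset\Omega$. So Lemma \ref{cut} is needed only for \eqref{per}, where $w_n=\varphi(n\,\cdot)/n$, and for Lemma \ref{upper}, where $w_n\to0$ strongly in $W^{1,p}$. In both cases Sobolev's inequality on hyperplanes shows that the functions $\nu_n^i$ in the proof of Lemma \ref{cut} tend to zero in measure (in the first case, take the sections of $Y$). This is all that the proof requires.}
\end{rmk}

\section{Proof of Theorem \ref{counter}}

Put $N:=d-1$. Since $p>1$, the assumptions imply $N\ge2$. We take $m=2$ and identify $\R^2$ with $\mathbb C$ and $\M$ with $\mathbb C^d$. For $m>2$ the same proof works if the last two terms in \eqref{Vex} below are made to depend on the first two rows of $\xi$ only.

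Write $y=(y',y_d)$ and $y'=r\sigma$, with $\sigma$ in the unit sphere $\mathbb S$ of $\R^N$. Let
$$e(\sigma):=\sigma_1+{\rm i}\sigma_2,\qquad R:=y_1\partial_2-y_2\partial_1 .$$
Then $Re={\rm i}e$, $R|e|^2=0$, and $\int_{\mathbb S}Rg=0$ for every $g\in W^{1,1}(\mathbb S)$.

We first choose the profile of the singularity. If $q<\infty$, the assumption allows us to fix $\alpha$ with $N/q<\alpha<N/p-1$. For $0<r\le2r_0$, where $r_0:=1/20$, set
$$f(r):=\begin{cases}r^{-\alpha}&\text{if }q<\infty,\\ \log\log(1/r)&\text{if }q=\infty,\end{cases}\qquad b:=-rf',\qquad\mu:=\frac{|f'|}{f^2}.$$
Thus $b=\alpha r^{-\alpha}$ or $b=1/\log(1/r)$. In both cases $f$ is positive and decreasing, $f(0^+)=+\infty$, and
\begin{equation}\label{prof}
r|b'|\le Cb,\qquad\frac1b+\frac1f\le C\mu,\qquad\int_0^{r_0}\mu f\,dr=+\infty,\qquad\int_0^{r_0}\Big(\frac br\Big)^pr^{N-1}dr<\infty .
\end{equation}
The last property is where the upper bound on $p$ is used.

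Let $\zeta$ be smooth, equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. Let $\varphi:\R^N\to\mathbb C$ be the periodic extension of
$$\zeta(r)\big(f(r)+b(r)e(\sigma)\big),\qquad y'\in(-\tfrac12,\tfrac12)^N.$$
Near the origin $|D\varphi|\le Cb/r$, so $\varphi\in W^{1,p}_{\rm loc}$. For $y'\notin\Z^N$ put
$$\Xi(y'):=D\big(y_d+\varphi(y')\big)=(D\varphi(y'),1)\in\mathbb C^d .$$
Let $P(y')$ be the projection of $\mathbb C^d=\R^{2d}$ onto the orthogonal complement of the \emph{real} line spanned by $\Xi(y')$.

Next we choose a weight and a growth function. If $q<\infty$, fix $\gamma\in(0,1)$ with $\alpha(1-\gamma)>N/q$. If $q=\infty$, let $\gamma:=1/2$. Let $\varrho:\R^N\to[0,1]$ be continuous and periodic, and equal to $f(r)^{-\gamma}$ on $B:=\{|y'|<r_0\}$. There is a finite, convex, nondecreasing $\Psi:[0,\infty)\to[0,\infty)$ whose conjugate satisfies
\begin{equation}\label{young}
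\int_B\Psi^*\big(r^{1-N}\mu/\varrho\big)\,dy'<\infty .
\end{equation}
Indeed, if $q<\infty$ the argument of $\Psi^*$ is a multiple of $r^{\alpha(1-\gamma)-N}$, which lies in $L^{q/(q-1)}(B)$, and we take $\Psi(s):=s^q$. If $q=\infty$ the argument lies in $L^1(B)$, because $\int_0^{r_0}|f'|f^{-3/2}dr<\infty$. The de la Vall\'ee-Poussin theorem then gives a superlinear Young function $\Psi^*$ satisfying \eqref{young}, and its conjugate $\Psi$ is finite.

For a constant $L\ge1$, to be fixed at the end, define
\begin{equation}\label{Vex}
V(y,\xi):=|\xi|^p+\Psi\big(\varrho(y')|\xi_d|\big)+\Psi\big(L\varrho(y')|P(y')\xi|\big),
\end{equation}
where $\xi_d$ is the last column of $\xi$. This function satisfies $(H_1)$ for suitable $\beta$ and $\Phi$. It is continuous because $\varrho$ vanishes on $\Z^N$. Below, $C$ and $c$ are positive constants independent of $L$ and $\e$.

The next lemma shows that a map whose gradient is nearly parallel to $\Xi$ is nearly affine along the singular line.

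\begin{lemma}\label{tube}
Let $I$ be a bounded open interval, $w\in W^{1,1}(B\times I;\mathbb C)$ and $h:=PDw$. Suppose that
\begin{equation}\label{fin}
\int_{B\times I}r^{1-N}\mu\,\big(|h|+|\partial_dw|\big)\,dy<\infty .
\end{equation}
Let $\chi(y'):=r^{1-N}|e(\sigma)|^2$ for $r_0/2<r<r_0$, and $\chi:=0$ otherwise. Then, for every real $\eta\in C_c^\infty(I)$ with $\int_I\eta=0$ and $|\eta|\le1$,
$$\Big|\int_{B\times I}\chi(y')\,\eta(y_d)\,\partial_dw\,dy\Big|\le C\int_{B\times I}r^{1-N}\mu\,|h|\,dy ,$$
with $C$ independent of $I$ and $\eta$.
\end{lemma}

\begin{proof}
Write $Dw=a\,\Xi+h$, with $a$ real and integrable. For a function $g$ on $B\times I$ let $\tilde g:=\int_Ig\eta\,dy_d$. For $0<r<r_0$ define
$$c_0(r):=\int_{\mathbb S}\tilde w\,|e|^2,\quad c_1(r):=\int_{\mathbb S}\tilde w\,\bar e,\quad A(r):=\int_{\mathbb S}\tilde a\,|e|^2,\quad H(r):=\int_{\mathbb S}\int_I|h| ,$$
where the integrands are evaluated at $y'=r\sigma$. The functions $c_0$ and $c_1$ are locally absolutely continuous. The integral on the right-hand side of the statement is $J:=\int_0^{r_0}\mu H\,dr$.

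Since $\Xi$ does not depend on $y_d$, for a.e. $r$ we have
\begin{equation}\label{polar}
R\tilde w={\rm i}\,\tilde a\,b\,e+rh_1,\qquad\partial_r\tilde w=\tilde a\,(f'+b'e)+h_2,\qquad\int_{\mathbb S}|h_1|\le H,\quad\int_{\mathbb S}|h_2|\le H.
\end{equation}
Multiply the first equation by $1$, by $|e|^2$ and by $\bar e$, and integrate by parts on $\mathbb S$. This gives
\begin{equation}\label{ang}
\Big|\int_{\mathbb S}\tilde a\,e\Big|\le\frac{rH}b,\qquad\Big|\int_{\mathbb S}\tilde a\,e|e|^2\Big|\le\frac{rH}b,\qquad\Big|A-\frac{c_1}b\Big|\le\frac{rH}b .
\end{equation}
As $\tilde a$ is real, the first bound also holds for $\int_{\mathbb S}\tilde a\,\bar e$. Now multiply the second equation in \eqref{polar} by $\bar e$ and by $|e|^2$, and integrate:
$$c_1'=f'\int_{\mathbb S}\tilde a\,\bar e+b'A+O(H),\qquad c_0'=f'A+b'\int_{\mathbb S}\tilde a\,e|e|^2+O(H).$$
Put $\kappa:=c_1/b$. From \eqref{ang} and the bound $r|f'|+r|b'|\le Cb$ we deduce that
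\begin{equation}\label{ode}
|\kappa'|\le CH/b,\qquad|c_0'-f'\kappa|\le CH .
\end{equation}

By \eqref{prof} and \eqref{fin}, both $H/b$ and $H/f$ are integrable on $(0,r_0)$. Hence $\kappa$ has a limit $\kappa_0$ as $r\to0$. Moreover $f(r)^{-1}\int_r^{r_0}H\to0$ by dominated convergence, because $f$ is decreasing and $f(0^+)=+\infty$. Integrating the second inequality in \eqref{ode} and dividing by $f$, we get
$$c_0(r)/f(r)\to\kappa_0\qquad\text{as }r\to0 .$$
On the other hand $\eta=\psi'$ with $\psi\in C_c^\infty(I)$, so that $\tilde w=-\int_I\psi\,\partial_dw\,dy_d$. Thus \eqref{fin} gives $\int_0^{r_0}\mu|c_0|\,dr<\infty$. Since $\mu f$ is not integrable at $0$, we must have $\kappa_0=0$.

It now follows from \eqref{ode} that $|\kappa|\le CJ$, and from \eqref{ang} that $|A|\le C(J+H)$ on $(r_0/2,r_0)$. Finally $\partial_dw=a+h_d$, so
$$\Big|\int_{\mathbb S}\int_I|e|^2\eta\,\partial_dw\Big|\le|A|+H .$$
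Integrating over $r\in(r_0/2,r_0)$ completes the proof.
\end{proof}

We can now estimate the four terms in \eqref{nonloc}. The maps $u_\e^\pm:=\pm(x_d+\e\varphi(x'/\e))$ converge to $\pm x_d$ in $L^1$. Their gradients are $\pm\Xi(x'/\e)$, which $P(x'/\e)$ annihilates. Therefore
\begin{equation}\label{small}
F(\pm x_d)\le|\Omega|\int_{(0,1)^N}\big(|\Xi|^p+2\Psi(1)\big)\,dy'\le C .
\end{equation}

Next let $u_\e\to\pm|x_d|$ in $L^1(\Omega)$, with $F_\e(u_\e)<\infty$. Fix an odd function $\eta\in C_c^\infty(-1,1)$ with $|\eta|\le1$ and $\int\eta(s)\,{\rm sign}(s)\,ds=1$. For each $z\in\Z^N$ with $\e(z+B)\subset(0,1)^N$, consider
$$w(y):=\e^{-1}u_\e(\e z+\e y',\e y_d)\qquad\text{on }B\times(-1/\e,1/\e).$$
By Young's inequality,
$$r^{1-N}\mu\,\big(L|PDw|+|\partial_dw|\big)\le V(y,Dw)+2\Psi^*\big(r^{1-N}\mu/\varrho\big).$$
So \eqref{fin} holds, and Lemma \ref{tube} applies with the test function $\eta(\e\,\cdot)$. We scale back, sum over $z$, and use \eqref{young}. With $\chi_\e(x'):=\sum_z\chi(x'/\e-z)$, the sum being over the same $z$, we obtain
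$$L\,\Big|\int_\Omega\chi_\e(x')\,\eta'(x_d)\,u_\e\,dx\Big|=L\,\Big|\int_\Omega\chi_\e(x')\,\eta(x_d)\,\partial_du_\e\,dx\Big|\le C\big(F_\e(u_\e)+1\big).$$
The functions $\chi_\e$ converge weakly$^*$ in $L^\infty$ to the constant $\bar\chi:=\int_B\chi\,dy'>0$. Hence the left-hand side tends to $L\bar\chi$, and
\begin{equation}\label{large}
F(\pm|x_d|)\ge cL-1 .
\end{equation}
These two values are finite, since $F_\e(\pm|x_d|)\le\Phi(1)|\Omega|$. For $L$ large, \eqref{small} and \eqref{large} give \eqref{nonloc}.

On each half of $\Omega$, the pair of maps $\{x_d,-x_d\}$ coincides with the pair $\{|x_d|,-|x_d|\}$. For an integral functional the two sums in \eqref{nonloc} would therefore be equal. This proves Theorem \ref{counter}.

\section{Appendix}

The following lemma is the only place where \eqref{gap} is used. It is a version, with hyperplanes, of the selection of good spheres in \cite{BCD,BS,RS,KRS}.

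\begin{lemma}\label{cut}
Assume \eqref{gap}. Let $U\subset\R^d$ be a bounded open set with Lipschitz boundary, and let $w_n\wto0$ in $W^{1,p}(U;\R^k)$. Then there are Lipschitz maps $T_n:\R^d\to\R^d$, converging uniformly to the identity, such that
$$|w_n|\,|\nabla(\theta\circ T_n)|\to0\quad\text{in }L^q(U)\qquad\text{for every }\theta\in C_c^1(\R^d).$$
In particular, if $\theta=1$ near a compact set $E$ and $\theta$ is supported in an open set $O$, then for large $n$ the function $\theta\circ T_n$ equals $1$ on $E$ and is supported in $O$.
\end{lemma}

\begin{proof}
By extension, we may assume that the maps $w_n$ are bounded in $W^{1,p}(\R^d;\R^k)$, are supported in a fixed ball, and tend to $0$ in $L^p$. Let $\nu_n^i(s)$ be the $L^q$ norm of $w_n$ on the hyperplane $\{x_i=s\}$, and put $\vartheta:=(d-1)(1/p-1/q)\in[0,1)$. The Gagliardo--Nirenberg inequality in $\R^{d-1}$ and H\"older's inequality give
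$$\|\nu_n^i\|_{L^p(\R)}\le C\,\|w_n\|_{L^p}^{1-\vartheta}\,\|Dw_n\|_{L^p}^\vartheta\to0 .$$
So $\nu_n^i\to0$ in measure. Hence there are $\delta_n\to0$ such that the sets $I_n^i:=\{\nu_n^i\le\delta_n\}$ satisfy $|\R\setminus I_n^i|\to0$. Define $T_n$ through its components,
$$T_n^i(x):=\int_0^{x_i}\chi_{I_n^i}(s)\,ds .$$
Then $T_n$ converges uniformly to the identity, and $|\partial_i(\theta\circ T_n)|\le\|\nabla\theta\|_\infty\,\chi_{I_n^i}(x_i)$. The $L^q$ norm of $|w_n|\chi_{I_n^i}(x_i)$ is at most $C\delta_n$, which proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AF} E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, {\it Arch. Rational Mech. Anal.} 86 (1984), 125--145.
\bibitem{Al} G. Allaire, Homogenization and two-scale convergence, {\it SIAM J. Math. Anal.} 23 (1992), 1482--1518.
\bibitem{AHM} O. Anza Hafsa, J.-P. Mandallena, Homogenization of nonconvex integrals with convex growth, {\it J. Math. Pures Appl.} 96 (2011), 167--189.
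\bibitem{APS} D. Aruta, F. Prinari, F. Solombrino, Stochastic homogenization of nonconvex unbounded integral functionals with generalized Orlicz growth, arXiv:2603.29465 (2026).
\bibitem{BB} J.-F. Babadjian, M. Ba\'{\i}a, 3D-2D analysis of a thin film with periodic microstructure, {\it Proc. Roy. Soc. Edinburgh Sect. A} 136 (2006), 223--243.
\bibitem{BS} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, {\it Comm. Pure Appl. Math.} 74 (2021), 453--477.
\bibitem{BeBo} M. Bellieud, G. Bouchitt\'e, Homogenization of elliptic problems in a fiber reinforced structure. Non local effects, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 26 (1998), 407--436.
\bibitem{BF} M. Bocea, I. Fonseca, Equi-integrability results for 3D-2D dimension reduction problems, {\it ESAIM Control Optim. Calc. Var.} 7 (2002), 443--470.
\bibitem{Br} A. Braides, Homogenization of some almost periodic coercive functional, {\it Rend. Accad. Naz. Sci. XL Mem. Mat.} 9 (1985).
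\bibitem{BCD} M. Briane, J. Casado-D\'{\i}az, A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian, {\it J. Differential Equations} 260 (2016), 5678--5725.
\bibitem{CDA} L. Carbone, R. De Arcangelis, {\it Unbounded Functionals in the Calculus of Variations}, Chapman \& Hall/CRC, 2002.
\bibitem{CDG} D. Cioranescu, A. Damlamian, G. Griso, The periodic unfolding method in homogenization, {\it SIAM J. Math. Anal.} 40 (2008), 1585--1620.
\bibitem{DM} G. Dal Maso, {\it An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.
\bibitem{DG} M. Duerinckx, A. Gloria, Stochastic homogenization of nonconvex unbounded integral functionals with convex growth, {\it Arch. Ration. Mech. Anal.} 221 (2016), 1511--1584.
\bibitem{ET} I. Ekeland, R. Temam, {\it Convex Analysis and Variational Problems}, North-Holland, 1976.
\bibitem{FL} I. Fonseca, G. Leoni, {\it Modern Methods in the Calculus of Variations: $L^p$ Spaces}, Springer, 2007.
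\bibitem{FM} I. Fonseca, S. M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, {\it SIAM J. Math. Anal.} 23 (1992), 1081--1098.
\bibitem{FMP} I. Fonseca, S. M\"uller, P. Pedregal, Analysis of concentration and oscillation effects generated by gradients, {\it SIAM J. Math. Anal.} 29 (1998), 736--756.
\bibitem{KRS} L. Koch, M. Ruf, M. Sch\"affner, On the Lavrentiev gap for convex, vectorial integral functionals, {\it J. Funct. Anal.} 288 (2025).
\bibitem{Mar} P. Marcellini, Periodic solutions and homogenization of non linear variational problems, {\it Ann. Mat. Pura Appl.} 117 (1978), 139--152.
\bibitem{Mu} S. M\"uller, Homogenization of nonconvex integral functionals and cellular elastic materials, {\it Arch. Rational Mech. Anal.} 99 (1987), 189--212.
\bibitem{Mu2} S. M\"uller, A sharp version of Zhang's theorem on truncating sequences of gradients, {\it Trans. Amer. Math. Soc.} 351 (1999), 4585--4597.
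\bibitem{RS} M. Ruf, M. Sch\"affner, New homogenization results for convex integral functionals and their Euler--Lagrange equations, {\it Calc. Var. Partial Differential Equations} 63 (2024).
\bibitem{Zh} V. V. Zhikov, On Lavrentiev's phenomenon, {\it Russian J. Math. Phys.} 3 (1995), 249--269.
\end{thebibliography}

\end{document}
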